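\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\FR}{\mathfrak{R}}
\newcommand{\ra}{\mathbf{a}}
\newcommand{\rb}{\mathbf{b}}
\newcommand{\rc}{\mathbf{c}}
\newcommand{\rp}{\mathbf{p}}
\newcommand{\rK}{\mathbf{K}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Randomizations and strict order properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

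\begin{document}

\begin{abstract}
Ben Yaacov and Keisler proved that the randomization of a stable first order theory is a stable continuous theory. In this paper we extend their theorem to the stronger order properties. We show that the randomization of a first order or continuous theory has $\SOP_n$ (for any $n\geq 3$), the strict order property, or the antichain tree property if and only if the theory itself does. The result on the strict order property answers a question of Ben Yaacov. The main tool is a decomposition of indiscernible sequences of random elements into indiscernible sequences of the original theory.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how much order can be created by randomizing a theory. The randomization $T^R$ of a theory $T$, introduced by Keisler \cite{Kei}, describes the random elements of models of $T$. Ben Yaacov and Keisler \cite{BK} recast it as a continuous theory, and proved that $T^R$ is stable whenever $T$ is. Ben Yaacov proved the same for dependence in \cite{BY09}, and extended the construction to continuous $T$ in \cite{BY13}.

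Randomization can increase complexity: by \cite{BY13}, if $T$ has the independence property then $T^R$ has $\mathrm{TP}_2$, even when $T$ is simple. That paper asks whether the strict order property can be created in the same way \cite[Question 4.14]{BY13}. We show that it cannot. The same is true of each of Shelah's properties $\SOP_n$, $n\geq 3$, and of the antichain tree property. These results hold for all first order and continuous theories, complete or not, in signatures of any size.

In Section 2 we fix our conventions and recall the description of types in $T^R$. Section 3 concerns indiscernible sequences. In Subsection 3.1 we express the type of a pair from an indiscernible sequence of $T^R$ as an average of types coming from indiscernible sequences of $T$. In Subsection 3.2 we deduce that, for every directed graph $H$, the order property obtained by forbidding $H$ holds in $T^R$ if and only if it holds in $T$ (Theorem \ref{t-H}). The stability theorem of \cite{BK} is the case where $H$ is a cycle of length two.

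Section 4 is about the strict order property. After two preparatory subsections, we prove in Subsection 4.3 that $T$ has this property if and only if $T^R$ does (Theorem \ref{t-sop}). For first order $T$ the question can be read in two ways, according to whether uniform limits of formulas are allowed as witnesses. In Subsection 4.4 we show that the answer is positive under the other reading too, and that the two readings are not equivalent. Section 5 treats the antichain tree property (Theorem \ref{t-atp}).

The closest earlier result is that the randomization of a first order $\mathrm{NSOP}_1$ theory is $\mathrm{NSOP}_1$. This was announced by Ben Yaacov, Chernikov and Ramsey, and a proof appears in the appendix to the first version of Hoffmann \cite{Ho}. By Mutchnik \cite{Mu1} and Chernikov \cite{Ch}, the properties $\SOP_1$, $\SOP_2$ and $\SOP_3$ coincide for first order theories, so that result deals with the bottom level of the hierarchy. We know of no earlier result for $n\geq4$. A later version of \cite{Ho}, whose proofs we have not seen, concerns groups in theories without the antichain tree property, and may overlap with Section 5 for first order $T$. Another version of the strict order property is studied for randomizations by Khanaki and Pourmahdian \cite{KP}. The idea of using exchangeability to control averages of formulas comes from Hrushovski \cite{Hr} and from Chernikov and Towsner \cite{CT}, who applied it to $n$-dependence.

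\section{Randomizations}

We take the basics of continuous model theory from \cite{BBHU}.

\textit{Throughout, $T$ is a consistent continuous theory with signature $L$. First order theories are regarded as a special case.}
\medskip

The letters $x,y,z$ denote finite or countable tuples of variables, and $S_x(T)$ is the space of types in $x$ without parameters. A \textbf{predicate} is a continuous real function on $S_x(T)$, that is, a uniform limit of real valued formulas. For a compact Hausdorff space $X$, let $\FR(X)$ be the space of regular Borel probability measures on $X$ with the weak-$*$ topology.

We use the one-sorted form of $T^R$, as in \cite[Section 5.3]{BK}. It has a predicate $\bE[\varphi]$ for each formula $\varphi$ of $L$. When $\theta$ is a first order formula, $\bP[\theta]$ is the probability that $\theta$ holds. Elements and types of $T^R$ are written in boldface, unless we are thinking of them mainly as measures.

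\begin{fct}\label{f-types}
(\cite[Corollary 2.10]{BK}, \cite[Section 3]{BY13}).
The identity $\bE[\varphi]^{\rp}=\int\varphi\,d\rp$ defines a homeomorphism between $S_x(T^R)$ and $\FR(S_x(T))$. Restricting or renaming variables corresponds to taking image measures.
\end{fct}

\begin{rmk}
Omitting the auxiliary sort of events or $[0,1]$-valued random variables is harmless. If the models of $T$ have diameter greater than some $\delta>0$, every such random variable has the form $\sum_{n\geq1}2^{-n}\min(1,d(\ra_n,\rb_n)/\delta)$. So predicates on that sort can be pulled back to tuples of random elements.
\end{rmk}

We need two standard facts. The first holds because the image of $\FR(Y)$ is compact and convex, and contains the Dirac measures of the points of $\pi(Y)$. The second follows from the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}.

\begin{fct}\label{f-lift}
Let $\pi\colon Y\to X$ be a continuous map of compact Hausdorff spaces. Every $\mu\in\FR(X)$ with $\mu(\pi(Y))=1$ is the image of a measure in $\FR(Y)$.
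\end{fct}

\begin{fct}\label{f-select}
Let $\Omega,Y$ be compact metrizable, let $\tau\in\FR(\Omega)$, and let $A\subseteq\Omega\times Y$ be a Borel set almost all of whose sections are nonempty. Then there is a Borel map $s\colon\Omega\to Y$ with $(w,s(w))\in A$ for almost all $w$.
\end{fct}

Let $L_0\subseteq L$, and let $T_0$ be the set of consequences of $T$ in $L_0$. The restriction $S_x(T)\to S_x(T_0)$ is onto, so by Facts \ref{f-types} and \ref{f-lift}, $T_0^R$ is a reduct of $T^R$. By the Stone--Weierstrass theorem, each predicate of $T^R$ is a predicate of $T_0^R$ for some countable $L_0$. Every property considered below is witnessed by a single predicate. Hence it holds in $T$ if and only if it holds in $T_0$ for some countable $L_0$, and likewise for $T^R$ and $T_0^R$. It therefore suffices to prove the preservation theorems for countable signatures.

\textit{In all proofs from now on, $L$ is countable, so the type spaces in countably many variables are metrizable. Only the theorems of Subsections 3.2, 4.3, 4.4 and Section 5, and Corollary \ref{c-sopn}, are asserted for arbitrary $L$.}

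\section{Indiscernible Sequences}

Let $x$ and $y$ have the same length. We write $\Ind_x(T)\subseteq S_{xy}(T)$ for the set of types $\tp(a_0,a_1)$, where $(a_i)_{i<\omega}$ is an indiscernible sequence, possibly constant, in a model of $T$. It is a continuous image of a closed set of types of sequences, so it is closed. By Ramsey's theorem and compactness, a closed set $C\subseteq S_{xy}(T)$ meets $\Ind_x(T)$ as soon as there are arbitrarily long finite sequences with $\tp(a_i,a_j)\in C$ for all $i<j$.

\subsection{A decomposition theorem}

A random array $(X_{ij})_{i<j<\omega}$ is \textbf{contractable} if it has the same law as $(X_{n_in_j})_{i<j<\omega}$ whenever $n_0<n_1<\cdots$.

\begin{fct}\label{f-kall}
(Kallenberg \cite[Theorem 7.15]{Ka}).
Let $(X_{ij})_{i<j<\omega}$ be a contractable array with values in a standard Borel space $X$. There is a Borel map $f\colon[0,1]^4\to X$ such that the array has the same law as $(f(\alpha,\xi_i,\xi_j,\zeta_{ij}))_{i<j<\omega}$, where $\alpha$, the $\xi_i$ and the $\zeta_{ij}$ are independent and uniform on $[0,1]$.
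\end{fct}

Given $m\geq 2$, let $\bar x=(x^k)_{k<m}$ and $\bar y=(y^k)_{k<m}$ consist of copies of $x$. For $Q\in S_{\bar x\bar y}(T)$, let $Q^{kl}\in S_{xy}(T)$ be the restriction of $Q$ to $(x^k,y^l)$.

\begin{thm}\label{t-decomp}
Let $L$ be countable, $\rp\in\Ind_x(T^R)$ and $m\geq2$. There is a measure $\sigma\in\FR(\Ind_{\bar x}(T))$ whose image under $Q\mapsto Q^{kl}$ is $\rp$ for all distinct $k,l<m$.
\end{thm}

\begin{proof}
Let $X=S_{xy}(T)$. The type of an indiscernible sequence which gives rise to $\rp$ is a measure $\mu$ on $S_{(x_i)_{i<\omega}}(T)$. The restrictions to the pairs $(x_i,x_j)$, $i<j$, form a contractable array under $\mu$. Let $f$ be as in Fact \ref{f-kall}.

Let $P$ be the set of ordered pairs of distinct $k,l<m$. Take further independent uniform variables $\zeta'_{kl}$ for $(k,l)\in P$, and let $\nu\in\FR(X^P)$ be the law of
\[
\bigl(f(\alpha,\xi_k,\xi_l,\zeta'_{kl})\bigr)_{(k,l)\in P}.
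\]
Every marginal of $\nu$ is $\rp$, whether $k<l$ or $k>l$. By Fact \ref{f-lift}, it suffices to show that each point $(q_{kl})$ in the support of $\nu$ has the form $(Q^{kl})$ with $Q\in\Ind_{\bar x}(T)$.

Fix $N\geq1$ and open neighborhoods $U_{kl}$ of the $q_{kl}$. Let $\lambda$ denote Lebesgue measure in any dimension, and put
\begin{align*}
W_{kl}(r,s,t)&=\lambda\{u: f(r,s,t,u)\in U_{kl}\},\\
A&=\{(r,s_0,\ldots,s_{m-1}): W_{kl}(r,s_k,s_l)>0\text{ for all }(k,l)\in P\}.
\end{align*}
Since $\nu(\prod U_{kl})>0$, Fubini's theorem gives $\lambda(A)>0$. Consider the event
\[
(\alpha,\xi_{i_0m},\xi_{i_1m+1},\ldots,\xi_{i_{m-1}m+m-1})\in A
\quad\text{for all }i_0,\ldots,i_{m-1}<N.
\]
By Jensen's inequality, requiring an event of probability $\delta$ to hold for $N$ independent copies of one coordinate gives an event of probability at least $\delta^N$. Doing this for $s_0,\ldots,s_{m-1}$ in turn, we see that the displayed event has probability at least $\lambda(A)^{N^m}>0$. On this event,
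\[
W_{kl}(\alpha,\xi_{im+k},\xi_{jm+l})>0\quad\text{for all }i,j<N\text{ and }(k,l)\in P.
\]
When $i<j$ the pairs $(im+k,jm+l)$ are increasing and distinct, so the corresponding variables $\zeta$ are independent of each other and of $\alpha,(\xi_i)$. Thus with positive probability
\[
f(\alpha,\xi_{im+k},\xi_{jm+l},\zeta_{im+k,\,jm+l})\in U_{kl}
\quad\text{for all }i<j<N\text{ and }(k,l)\in P.
\]
The corresponding set of types has positive $\mu$-measure, so it is nonempty. Realize one of them by $(a_i)_{i<\omega}$ and put $b_i^k=a_{im+k}$. Then $\tp(b_i^k,b_j^l)\in U_{kl}$ for $i<j<N$ and $(k,l)\in P$.

As $N$ is arbitrary, some $Q\in\Ind_{\bar x}(T)$ has $Q^{kl}\in\overline{U_{kl}}$ for all $(k,l)\in P$. As the neighborhoods are arbitrary and $\Ind_{\bar x}(T)$ is compact, we can arrange that $Q^{kl}=q_{kl}$.
\end{proof}

\begin{rmk}
The restriction $k\neq l$ is necessary. If $T$ is the theory of a two-element set, every indiscernible sequence of $T$ is constant, but $T^R$ has indiscernible sequences of independent coin tosses.
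\end{rmk}

\subsection{Forbidden graphs}

Let $H=(V,E)$ be a directed graph without loops.

\begin{dfn}
$T$ has the \textbf{$H$-order property} if there are a predicate $\varphi(x,y)$ and a sequence $(a_i)_{i<\omega}$ in a model of $T$ such that $\varphi(a_i,a_j)=0$ for $i<j$, while $\{\varphi(x_u,x_v)=0:(u,v)\in E\}$ is inconsistent with $T$.
\end{dfn}

Say that $q\in S_{xy}(T)$ \textbf{admits} $H$ if $\bigcup_{(u,v)\in E}q(x_u,x_v)$ is consistent. By Ramsey's theorem and compactness, $T$ has the $H$-order property if and only if, for some $x$, some $q\in\Ind_x(T)$ does not admit $H$. In that case the witness can be taken to be a formula, and a first order formula if $T$ is first order.

For the directed cycle of length two we get the order property, that is, instability. For the directed cycle of length $n\geq3$ we get the property $\SOP_n$ of Shelah \cite{Sh}; see \cite{CoT} for its continuous version. For real $r\geq3$, let $H$ be the unit circle, with an edge from each point to every other point at most $2\pi/r$ counterclockwise from it. This gives the property $\SOP_r$ of Mutchnik \cite{Mu2}.

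\begin{thm}\label{t-H}
For every directed graph $H$ without loops, $T$ has the $H$-order property if and only if $T^R$ does.
\end{thm}

\begin{proof}
By compactness, a theory has the $H$-order property if and only if it has the $H_0$-order property for some finite subgraph $H_0$. So we may assume that $V=\{0,\ldots,m-1\}$ with $m\geq 2$.

Suppose $q\in\Ind_x(T)$ does not admit $H$. The Dirac measure $\delta_q$ belongs to $\Ind_x(T^R)$. If a measure on $S_{(x_v)_{v\in V}}(T)$ had image $\delta_q$ on every edge, any point of its support would show that $q$ admits $H$. So $\delta_q$ does not admit $H$.

Now suppose that $T$ does not have the $H$-order property. Let $\rp\in\Ind_x(T^R)$, and take $\sigma$ as in Theorem \ref{t-decomp}. Let $Y$ be the compact set of pairs
\[
(Q,t)\in\Ind_{\bar x}(T)\times S_{(\bar x_v)_{v\in V}}(T)
\]
such that the restriction of $t$ to $(\bar x_u,\bar x_v)$ is $Q$ for every $(u,v)\in E$. By assumption $Y$ projects onto $\Ind_{\bar x}(T)$, so $\sigma$ lifts to a measure on $Y$. Its image on the second factor is a type of $T^R$. Realize this type by $(\bar\rb_v)_{v\in V}$, and let $\rc_v=\rb_v^v$ be the $v$-th entry of $\bar\rb_v$. If $(u,v)\in E$ then $u\neq v$, and $\tp(\rc_u,\rc_v)$ is the image of $\sigma$ under $Q\mapsto Q^{uv}$, which is $\rp$. Thus $\rp$ admits $H$.
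\end{proof}

\begin{cor}\label{c-sopn}
For every integer $n\geq3$, $T$ has $\SOP_n$ if and only if $T^R$ does. The same holds for $\SOP_r$, for every real $r\geq3$.
\end{cor}

\section{The Strict Order Property}

\subsection{Continuous preorders}

The following definition is from \cite[Question 4.14]{BY13}, where we allow any predicate as a witness. Witnesses which are literally formulas are discussed in Subsection \ref{ss-fo}.

\begin{dfn}
A \textbf{continuous preorder} is a predicate $D(x,y)\geq0$ such that $D(x,x)=0$ and $D(x,z)\leq D(x,y)+D(y,z)$ hold in all models of $T$. The theory $T$ has the \textbf{strict order property} ($\SOP$) \textbf{in} $x$ if there are a continuous preorder $D(x,y)$, a real $\varepsilon>0$, and a sequence $(a_i)_{i<\omega}$ such that $D(a_i,a_j)=0$ and $D(a_j,a_i)\geq\varepsilon$ for all $i<j$. It has $\SOP$ if it has $\SOP$ in some $x$.
\end{dfn}

For $q=\tp(a,b)$ write $q^{\op}=\tp(b,a)$. For closed $C\subseteq S_{xy}(T)$, let $C\circ C$ be the set of all $\tp(a,c)$ such that $\tp(a,b),\tp(b,c)\in C$ for some $b$. This set is closed. We call $C$ \textbf{transitive} if $C\circ C\subseteq C$. Note that $q\in\{q\}\circ\{q\}$ for all $q\in\Ind_x(T)$.

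We will use the following consequence of Nachbin's separation theorem.

\begin{fct}\label{f-nach}
(\cite[Chapter I]{Na}).
Let $\preceq$ be a preorder with closed graph on a compact Hausdorff space $Z$. If $t\not\preceq t'$, there is a continuous order preserving map $\psi\colon Z\to[0,1]$ with $\psi(t)=1$ and $\psi(t')=0$.
\end{fct}

The next lemma is the analogue for orders of the familiar correspondence between type-definable equivalence relations and definable pseudo-metrics.

\begin{lem}\label{l-sop}
$T$ has $\SOP$ in $x$ if and only if there are a closed transitive $C\subseteq S_{xy}(T)$ and $q\in C\cap\Ind_x(T)$ with $q^{\op}\notin C$.
\end{lem}

\begin{proof}
Given a witness $D$, let $C$ be its zero set and apply Ramsey's theorem.

Conversely, let $C$ and $q$ be given, and let $(a_i)$ be indiscernible with $\tp(a_0,a_1)=q$. Let $z$ be a copy of $x$. For $t,t'\in S_{xz}(T)$, put $t\preceq t'$ if there are $a,a',c$ such that $t=\tp(a,c)$, $t'=\tp(a',c)$, and either $a=a'$ or $\tp(a,a')\in C$. This relation is reflexive, closed by compactness, and transitive by amalgamation. If $\tp(a_1,a_0)\preceq\tp(a_0,a_0)$, then the witnesses satisfy $a'=c$ and $\tp(a,a')=q^{\op}$. So either $q^{\op}\in C$, or $a=a'$ and $q^{\op}=q$, and both are impossible.

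Fact \ref{f-nach} now gives an order preserving predicate $\psi(x,z)$ with $\psi(a_1,a_0)=1$ and $\psi(a_0,a_0)=0$. Then
\[
D(x,y)=\sup_z\max\bigl(\psi(x,z)-\psi(y,z),0\bigr)
\]
is a continuous preorder which vanishes on $C$, and $D(a_1,a_0)=1$.
\end{proof}

\subsection{Fields of relations}

If $T$ does not have $\SOP$, then for each $q\in\Ind_x(T)$ one can reach $q^{\op}$ from $q$ by repeatedly composing and taking limits. The process may be transfinite and depends on $q$. We show that it can be carried out under an integral sign.

\textit{In this subsection we fix a closed transitive set $\rK\subseteq S_{xy}(T^R)$, and a measure $\tau\in\rK$ which is concentrated on $\Omega=\Ind_x(T)$.}
\medskip

Fix a compatible metric on $X=S_{xy}(T)$. A \textbf{field} is a Borel map $q\mapsto C_q$ from $\Omega$ to the space of nonempty closed subsets of $X$ with the Hausdorff metric, such that $q\in C_q$ for all $q$. Inclusions and operations on fields are understood pointwise. A \textbf{selection} of $C$ is a Borel map $s\colon\Omega\to X$ with $s(q)\in C_q$ for $\tau$-almost all $q$. Its \textbf{law} is the image of $\tau$ under $s$, which is a type in $S_{xy}(T^R)$. We call a field \textbf{sound} if the law of each of its selections belongs to $\rK$. For example, the field $q\mapsto\{q\}$ is sound.

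\begin{lem}\label{l-sound}
(i) If $C$ is a sound field, then so is $C\circ C$.

(ii) If $C^0\subseteq C^1\subseteq\cdots$ are sound fields, then so is $C=\overline{\bigcup_nC^n}$.
\end{lem}

\begin{proof}
(i) By compactness, for each closed $F\subseteq X$, the collection of closed sets $B$ such that $B\circ B$ meets $F$ is closed in the Hausdorff metric. So $q\mapsto C_q\circ C_q$ is Borel, and it is a field since $q\in\{q\}\circ\{q\}$. Let $s$ be a selection of it. By Fact \ref{f-select} there is a Borel map $t\colon\Omega\to S_{xyz}(T)$ such that, for almost all $q$, the restrictions of $t(q)$ to $xy$ and $yz$ lie in $C_q$ and its restriction to $xz$ is $s(q)$. The image of $\tau$ under $t$ is a type of $T^R$ whose restrictions to $xy$ and $yz$ lie in $\rK$. Its restriction to $xz$ is the law of $s$, which therefore lies in $\rK$.

(ii) $C$ is the pointwise limit of the $C^n$ in the Hausdorff metric, so it is a field. Given a selection $s$ of $C$, use Fact \ref{f-select} to choose selections $s_n$ of $C^n$ such that $s_n(q)$ is almost always a point of $C^n_q$ nearest to $s(q)$. Then $s_n\to s$ almost everywhere. So the laws converge, and $\rK$ is closed.
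\end{proof}

\begin{prp}\label{p-reverse}
If $T$ does not have $\SOP$ in $x$, then $\tau^{\op}\in\rK$.
\end{prp}

\begin{proof}
Let $\mathcal F$ be the set of sound fields $C$ with $C\subseteq C\circ C$. It contains $q\mapsto\{q\}$, and it is closed under both operations of Lemma \ref{l-sound}. For the second operation, note that $C_q\circ C_q$ is closed and contains every $C_q^n$.

Fix a dense sequence $(r_j)$ in $X$, and define
\[
e(C)=\sum_j2^{-j}\int\dist(r_j,C_q)\,d\tau(q).
\]
If $C\subseteq C'$ then $e(C')\leq e(C)$, with equality only if $C_q=C'_q$ almost everywhere. Choose $C^0\subseteq C^1\subseteq\cdots$ in $\mathcal F$ such that $e(C^{n+1})\leq e(C')+2^{-n}$ for every $C'\in\mathcal F$ containing $C^n$. Let $C=\overline{\bigcup_nC^n}$. Then $C$ and $C\circ C$ belong to $\mathcal F$, and for every $n$,
\[
e(C)\leq e(C^{n+1})\leq e(C\circ C)+2^{-n}.
\]
Hence $C_q\circ C_q=C_q$ for almost all $q$. For each such $q$, Lemma \ref{l-sop} gives $q^{\op}\in C_q$. So $q\mapsto q^{\op}$ is a selection of the sound field $C$, and its law is $\tau^{\op}$.
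\end{proof}

\subsection{The main result}

\begin{lem}\label{l-zigzag}
Let $\rK\subseteq S_{xy}(T^R)$ be closed and transitive. Suppose that $\tau^{\op}\in\rK$ for every $\tau\in\rK$ concentrated on $\Ind_x(T)$. Then $\rp^{\op}\in\rK$ for every $\rp\in\rK\cap\Ind_x(T^R)$.
\end{lem}

\begin{proof}
Apply Theorem \ref{t-decomp} to $\rp$ with $m=2$. By Fact \ref{f-lift}, $\sigma$ lifts to a measure on the space of types of indiscernible sequences of pairs in $T$. Realize this measure by $(\rb_i^0,\rb_i^1)_{i<\omega}$ in a model of $T^R$. Then
\[
\tp(\rb_0^0,\rb_1^1)=\tp(\rb_1^1,\rb_2^0)=\rp,
\]
and $\tau=\tp(\rb_0^0,\rb_2^0)$ is concentrated on $\Ind_x(T)$. By transitivity $\tau\in\rK$, so by hypothesis $\tp(\rb_2^0,\rb_0^0)\in\rK$. Composing $\tp(\rb_1^1,\rb_2^0)$ with this type gives $\rp^{\op}=\tp(\rb_1^1,\rb_0^0)\in\rK$.
\end{proof}

\begin{thm}\label{t-sop}
$T$ has the strict order property if and only if $T^R$ does. More precisely, for each finite or countable tuple $x$, $T$ has $\SOP$ in $x$ if and only if $T^R$ has $\SOP$ in $x$.
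\end{thm}

\begin{proof}
If $D$ and $(a_i)$ witness $\SOP$ in $T$, then $\bE[D]$ and the constant random elements with values $a_i$ witness it in $T^R$.

Suppose $T$ does not have $\SOP$ in $x$. By Proposition \ref{p-reverse}, every closed transitive $\rK\subseteq S_{xy}(T^R)$ satisfies the hypothesis of Lemma \ref{l-zigzag}. By that lemma and Lemma \ref{l-sop} applied to $T^R$, the theory $T^R$ does not have $\SOP$ in $x$.
\end{proof}

\subsection{First order theories}\label{ss-fo}

\textit{In this subsection $T$ is a first order theory.}
\medskip

Say that $T$ has the \textbf{first order $\SOP$} if some formula defines a preorder with an infinite strictly increasing chain. This is Shelah's original notion. By Lemma \ref{l-sop}, $\SOP$ in the continuous sense asks only for a type-definable preorder with an infinite strictly increasing indiscernible chain.

Call a predicate of $T^R$ \textbf{finitary} if it has the form $u(\bP[\theta_1],\ldots,\bP[\theta_r])$, with $u$ continuous and the $\theta_i$ first order formulas. By strong quantifier elimination \cite[Theorem 2.9]{BK}, every formula in the sense of \cite{BK} whose free variables range over random elements is finitary.

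\begin{thm}\label{t-fo}
$T$ has the first order $\SOP$ if and only if some finitary continuous preorder witnesses $\SOP$ in $T^R$.
\end{thm}

\begin{proof}
If $\leq$ witnesses the first order $\SOP$, use $\bP[\neg(x\leq y)]$.

Suppose that $T$ does not have the first order $\SOP$, and let $\rK$ be the zero set of a finitary continuous preorder. There is a partition of $S_{xy}(T)$ into finitely many clopen cells, say $r$ of them, such that membership in $\rK$ depends only on the measures of the cells. By Ramsey's theorem and Lemma \ref{l-zigzag}, it suffices to show that $\tau^{\op}\in\rK$ whenever $\tau\in\rK$ is concentrated on $\Ind_x(T)$.

For a closed set $B$, let $[B]$ be the union of the cells which meet $B$. If $C$ is a sound field then so is $[C]$. Indeed, by Fact \ref{f-select}, any selection of $[C]$ can be replaced by a selection of $C$ which almost always lies in the same cell. Define sound fields by
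\[
C^0_q=[\{q\}],\qquad C_q^{n+1}=[C^n_q\circ C^n_q].
\]
Since $q\in\{q\}\circ\{q\}$ we have $C^0\subseteq C^1$, and so $C^n\subseteq C^{n+1}$ for all $n$ by induction. There are only $r$ cells, so $C^{r+1}=C^r$. Thus each $C^r_q$ is a clopen transitive set containing $q$. It must contain $q^{\op}$, since otherwise its union with equality would witness the first order $\SOP$. Hence $q\mapsto q^{\op}$ is a selection of $C^r$, and $\tau^{\op}\in\rK$.
\end{proof}

Theorems \ref{t-sop} and \ref{t-fo} cannot be merged. The following example is a directed variant of the Urysohn sphere, and the cycle argument follows the pattern used for metric spaces in \cite{CoT,Co}.

\begin{prp}
There is a complete countable first order theory $T$ without the first order $\SOP$ such that $T^R$ has $\SOP$.
\end{prp}

\begin{proof}
By a quasi-metric we mean a nonnegative function $d(x,y)$, not necessarily symmetric, which satisfies the triangle inequality and vanishes exactly when $x=y$. The finite quasi-metric spaces with dyadic distances in $[0,1]$ form a Fra\"{\i}ss\'e class: to amalgamate, take the least length of a path and truncate at $1$. Let $M$ be the limit, in the signature with relations $d(x,y)\leq r$ for dyadic $r\in(0,1)$, and let $T$ be its theory.

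For $m=2,4,8,\ldots$ put $d_m=\lceil md\rceil$. This is a quasi-metric with values in $\{0,\ldots,m\}$, and each formula belongs to one of the reducts $(M,d_m)$. The uniform limit $d$ of $d_m/m$ is a continuous preorder of $T$. For each dyadic $\delta\in(0,1)$, $M$ contains arbitrarily long sequences with $d(a_i,a_j)=\delta$ and $d(a_j,a_i)=1$ for $i<j$. By compactness $T$ has $\SOP$, and hence so does $T^R$. It remains to show that no $(M,d_m)$ has the first order $\SOP$.

We first check that $(M,d_m)$ is the Fra\"{\i}ss\'e limit of the finite quasi-metric spaces with values in $\{0,\ldots,m\}$. Let $A\subseteq M$ be finite and nonempty, and let $(A\cup\{c\},e)$ be such a space extending $(A,d_m)$. Put
\[
d(a,c)=\min_{b\in A}\bigl(d(a,b)+e(b,c)/m\bigr),\qquad
d(c,a)=\min_{b\in A}\bigl(e(c,b)/m+d(b,a)\bigr).
\]
This is a quasi-metric extending $(A,d)$, because $e(b,c)+e(c,b')\geq d_m(b,b')\geq md(b,b')$. Moreover $\lceil md(a,c)\rceil=\min_b(d_m(a,b)+e(b,c))=e(a,c)$, and similarly for $d(c,a)$. Realizing $c$ in $M$ proves the extension property. In particular, $(M,d_m)$ has quantifier elimination.

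Let $(a_i)_{i\in\bZ}$ be an indiscernible sequence of finite tuples in a model of the theory of $(M,d_m)$, and let $n=m+1$. We show that $\tp(a_0,a_1)$ admits the $n$-cycle, which rules out the first order $\SOP$. Let $F$ be the set of entries which do not depend on $i$, and let $B_i$ be the set of remaining entries of $a_i$. These sets are pairwise disjoint. Take the disjoint union of $F$ and copies $B'_t$ of $B_0$, for $t\in\bZ/n\bZ$. Give the ordered pairs in each $F\cup B'_t\cup B'_{t+1}$ weights copied from $d_m$ on $F\cup B_0\cup B_1$. By quantifier elimination, it suffices to show that the least weight of a path, truncated at $m$, extends these weights.

Suppose that a path from $u$ to $v$ is lighter than the pair $(u,v)$. It has at most $m-1$ steps. If it avoids $F$, lift it to $\bigcup_{i\in\bZ}B_i$. The index changes by at most $m-1$ along the lift, and the change is congruent modulo $n$ to the change $0$ or $\pm1$ along $(u,v)$. As $n>m$, the two changes are equal, contradicting the triangle inequality. If the path meets $F$, cut it at each visit to $F$ and lift the pieces separately. Distances to and from $F$ do not depend on the index, so we obtain a path within $F\cup\{u,v\}$ which is no heavier. This again contradicts the triangle inequality.
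\end{proof}

\section{The Antichain Tree Property}

The following property was introduced for first order theories by Ahn and Kim \cite{AK}. We write $\eta\lhd\nu$ when $\eta$ is a proper initial segment of $\nu$.

\begin{dfn}
$T$ has the \textbf{antichain tree property} (ATP) if there are a predicate $\varphi(x,y)\geq0$, a real $\varepsilon>0$ and tuples $(a_\eta)_{\eta\in2^{<\omega}}$ such that:
\begin{itemize}
\item $\{\varphi(x,a_\eta)=0:\eta\in B\}$ is consistent for every antichain $B$.
\item $\inf_x\max(\varphi(x,a_\eta),\varphi(x,a_\nu))\geq\varepsilon$ whenever $\eta\lhd\nu$.
\end{itemize}
\end{dfn}

For first order $T$ this agrees with the usual notion, since a clopen set separates $\{\varphi=0\}$ from $\{\varphi\geq\varepsilon\}$. One may use $\omega^{<\omega}$ in place of $2^{<\omega}$, as each tree embeds in the other preserving $\lhd$ and incomparability.

Two tuples of nodes are \textbf{similar} if they have the same quantifier-free type with respect to $\lhd$, meet and lexicographic order. A tree of tuples is \textbf{strongly indiscernible} if similar tuples of nodes index tuples of the same type. The next fact is a Ramsey theorem, so it applies equally to continuous logic.

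\begin{fct}\label{f-model}
(Takeuchi and Tsuboi \cite{TT}).
Given $(a_\eta)_{\eta\in\omega^{<\omega}}$ and $c$, there is a tree $(a'_\eta)_{\eta\in\omega^{<\omega}}$, strongly indiscernible over $c$, with the following property. Any closed condition over $c$ which holds of $a_{\bar\nu}$ for all $\bar\nu$ similar to $\bar\eta$ also holds of $a'_{\bar\eta}$.
\end{fct}

\subsection{Local witnesses}

\textit{In this subsection we assume that $\varphi$ witnesses ATP in $T^R$.}
\medskip

Different antichains are realized by different random elements. Our aim is to attach to each node a single random type of $T$, in such a way that these types are almost surely consistent along all antichains at once.

We use a larger index tree. Let $I=\{0^\omega\cat\eta:\eta\in\omega^{<\omega}\}$ and $J=\bZ^{<\omega}\cup I$. Let $R\subseteq\bZ^{<\omega}$ consist of the nonempty sequences whose last entry is odd and whose other entries are even. Then:
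\begin{enumerate}
\item[(R1)] $R\cup B$ is an antichain for every antichain $B\subseteq I$. Similar tuples from $I$ are similar over $R$.
\item[(R2)] If $F\subseteq R$ is finite and $B\subseteq I$ is a finite antichain, then $B$ is similar over $F$ to a subset of $R$.
\item[(R3)] If $B\subseteq J$ is a finite antichain and $\eta\in B\cap I$, then $B\setminus\{\eta\}$ is similar over $\eta$ to a subset of $R$.
\end{enumerate}
For (R2), copy $B$ into the part of $R$ above $0^n$, with $n$ large. For (R3), send the meets lying below $\eta$ to $0^0,0^1,\ldots$. Then use negative even entries for the branches leaving to the left, and positive even entries for those leaving to the right.

By Fact \ref{f-model} we may take the witnessing tree $(\ra_\eta)_{\eta\in\omega^{<\omega}}$ to be strongly indiscernible. The map
\[
e(\eta)=(\eta(0)+1,\ldots,\eta(k-1)+1,0),\qquad k=|\eta|,
\]
has an antichain as its range, and sends each antichain to a similar one. Choose $\rc$ with $\varphi(\rc,\ra_{e(\eta)})=0$ for all $\eta$, and apply Fact \ref{f-model} to $(\ra_{e(\eta)})$ over $\rc$. We get a tree $(\ra'_\eta)$, strongly indiscernible over $\rc$, such that $\varphi(\rc,\ra'_\eta)=0$ for all $\eta$ and $\tp(\ra'_B)=\tp(\ra_B)$ for all antichains $B$. Every finite tuple from $J$ is similar to one from $\omega^{<\omega}$, so by compactness we may index both trees by $J$.

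Put $\mu=\tp(\ra_J)$, $\mu'=\tp(\rc,\ra'_J)$ and $\rp=\tp(\rc,\ra'_\eta)$. The type $\rp(x,\ra_\eta)\cup\rp(x,\ra_\nu)$ is inconsistent whenever $\eta\lhd\nu$. For $F\subseteq J$, let $t_F$ denote restriction to the variables $y_F$, and let $s_F$ denote restriction to $(x,y_F)$. We regard these as random variables.

\begin{lem}\label{l-indep}
Let $B\subseteq I$ be a finite antichain. Under $\mu'$:

(i) $s_R$ and $t_{R\cup B}$ are conditionally independent given $t_R$.

(ii) Given $(s_R,t_{R\cup B})$, the variables $s_\eta$, $\eta\in B$, are independent, and $s_\eta$ has law $\kappa(s_R,t_{R\cup\{\eta\}})$, for a Borel kernel $\kappa$ which depends on neither $B$ nor $\eta$.
\end{lem}

\begin{proof}
We use the argument of \cite[Lemma 1.3]{Ka}: if $\mathcal G\subseteq\mathcal G'$ and $\|\bE[h|\mathcal G']\|_2\leq\|\bE[h|\mathcal G]\|_2$, then the two conditional expectations are equal.

(i) Let $h$ be a bounded Borel function of $s_{F_0}$, with $F_0\subseteq R$ finite. For finite $F$ with $F_0\subseteq F\subseteq R$, take $B'\subseteq R$ as in (R2). By indiscernibility,
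\[
\|\bE[h|t_{F\cup B}]\|_2=\|\bE[h|t_{F\cup B'}]\|_2\leq\|\bE[h|t_R]\|_2.
\]
Letting $F$ increase to $R$, martingale convergence gives $\bE[h|t_{R\cup B}]=\bE[h|t_R]$. Such functions $h$ generate the $\sigma$-algebra of $s_R$.

(ii) Let $h$ be a bounded Borel function of $s_\eta$. For finite $F\subseteq R$, put $G=(F\cup B)\setminus\{\eta\}$, and use (R3) to find $G'\subseteq R$ similar to $G$ over $\eta$. Then
\[
\|\bE[h|s_G,t_{G\cup\{\eta\}}]\|_2=\|\bE[h|s_{G'},t_{G'\cup\{\eta\}}]\|_2\leq\|\bE[h|s_R,t_{R\cup\{\eta\}}]\|_2.
\]
As before, $\bE[h|s_{(R\cup B)\setminus\{\eta\}},t_{R\cup B}]=\bE[h|s_R,t_{R\cup\{\eta\}}]$. The variables $s_\nu$, $\nu\in B\setminus\{\eta\}$, are functions of $s_{(R\cup B)\setminus\{\eta\}}$, so the independence follows. Let $\kappa$ be the conditional law of $s_\eta$ given $(s_R,t_{R\cup\{\eta\}})$. By (R1), it does not depend on $\eta$.
\end{proof}

\begin{prp}\label{p-labels}
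There are random types $t\in S_{y_J}(T)$ with law $\mu$, and $z_\eta\in S_{xy}(T)$ with law $\rp$ for $\eta\in I$, defined on a common probability space, such that:

(i) Almost surely, $t_B(y_B)\cup\bigcup_{\eta\in B}z_\eta(x,y_\eta)$ is consistent for every finite antichain $B\subseteq I$.

(ii) For a finite tuple $F$ from $I$, the law of $(t_F,(z_\eta)_{\eta\in F})$ depends only on the similarity class of $F$.
\end{prp}

\begin{proof}
Choose $t$ with law $\mu$. For each antichain $B\subseteq I$, $t_{R\cup B}$ has the same law under $\mu$ and $\mu'$. Given $t$, choose $w$ according to the $\mu'$-conditional law of $s_R$ given $t_R$. Given $(t,w)$, choose the $z_\eta$ independently, with laws $\kappa(w,t_{R\cup\{\eta\}})$.

Let $B\subseteq I$ be a finite antichain. By Lemma \ref{l-indep}, $(w,t_{R\cup B},(z_\eta)_{\eta\in B})$ has the same law as $(s_R,t_{R\cup B},(s_\eta)_{\eta\in B})$ has under $\mu'$. So $z_\eta$ has law $\rp$, and (i) holds because there are only countably many $B$. For (ii), the law in question is determined by the law of $t_{R\cup F}$. By (R1), this depends only on the similarity class of $F$.
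\end{proof}

\subsection{Preservation}

\begin{thm}\label{t-atp}
$T$ has the antichain tree property if and only if $T^R$ does.
\end{thm}

\begin{proof}
If $\varphi$ witnesses ATP in $T$ with gap $\varepsilon$, then $\bE[\varphi]$ witnesses it in $T^R$ with gap $\varepsilon/2$, using constant random elements.

Suppose $T^R$ has ATP, and take $t$ and $(z_\eta)$ from Proposition \ref{p-labels}. Let $Y$ be the image of $S_{xyy'}(T)$ in $S_{yy'}(T)\times S_{xy}(T)\times S_{xy'}(T)$, and let $\eta\lhd\nu$ in $I$. If $(t_{\eta\nu},z_\eta,z_\nu)$ were almost surely in $Y$, then Fact \ref{f-lift} would show that $\rp(x,\ra_\eta)\cup\rp(x,\ra_\nu)$ is consistent. So some point of the support of its law lies outside the closed set $Y$. Hence there are closed sets $V,U_0,U_1$ such that $V\times U_0\times U_1$ is disjoint from $Y$ and the event
\[
A(\eta,\nu)=\{t_{\eta\nu}\in V,\ z_\eta\in U_0,\ z_\nu\in U_1\}
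\]
has positive probability. This probability is the same for all $\eta\lhd\nu$ in $I$.

Call a finite set $F\subseteq I$ \textbf{good} if, with positive probability, $A(\eta,\nu)$ holds for all maximal $\nu\in F$ and all $\eta\lhd\nu$ in $F$. We claim that for every $h\geq1$ there is a good copy of $2^{\leq h}$, where copies are required to preserve $\lhd$ and incomparability. We use the following observation: among $N$ events of probability $\delta$, where $N\delta>k$, some $k$ have an intersection of positive probability.

We show by induction on $j\leq h$ that there is a good set consisting of a chain of $h-j$ nodes with a copy of $2^{\leq j}$ strictly above it. For $j=0$, apply the observation to the events $A(\eta_i,\nu)$ along a long chain $\eta_1\lhd\cdots\lhd\eta_N\lhd\nu$. Given the set for $j<h$, let $\eta$ be the top of its chain. Translate the copy of $2^{\leq j}$ into the cones above $N$ distinct immediate successors of $\eta$, keeping the chain fixed. The resulting $N$ sets are similar, so by Proposition \ref{p-labels}(ii) their events have the same positive probability. For large $N$, two of these events have an intersection of positive probability. The union of the two sets is then good, and $\eta$ is the root of a copy of $2^{\leq j+1}$. This proves the claim.

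Fix $n\geq1$, and let $g\colon2^{\leq2n}\to I$ enumerate a good copy. Choose a sample point at which its event and Proposition \ref{p-labels}(i) both hold, and realize the type $t$ by $(b_\eta)_{\eta\in J}$ in a model of $T$. For $\alpha\in2^{<n}$ of length $k$, define
\[
\hat\alpha=(0,\alpha(0),\ldots,0,\alpha(k-1)),\qquad
u_\alpha=g(\hat\alpha\cat0),\qquad
v_\alpha=g(\hat\alpha\cat1\cat0^{2n-2k-1}).
\]
The node $v_\alpha$ is maximal in the copy and $u_\alpha$ is not, so $z_{u_\alpha}\in U_0$ and $z_{v_\alpha}\in U_1$. Let $\psi(x;y,y')\geq0$ be a predicate which vanishes exactly when $\tp(x,y)\in U_0$ and $\tp(x,y')\in U_1$.

If $B\subseteq2^{<n}$ is an antichain, so is $\{u_\alpha,v_\alpha:\alpha\in B\}$. By Proposition \ref{p-labels}(i), the conditions $\psi(x;b_{u_\alpha},b_{v_\alpha})=0$, $\alpha\in B$, are consistent. If $\alpha\lhd\beta$, then $u_\alpha\lhd v_\beta$, so $\tp(b_{u_\alpha},b_{v_\beta})\in V$. Since $V\times U_0\times U_1$ is disjoint from $Y$, compactness gives $\varepsilon>0$, independent of $n$, such that
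\[
\max\bigl(\psi(x;y_0,y_0'),\psi(x;y_1,y_1')\bigr)\geq\varepsilon
\quad\text{whenever }\tp(y_0,y_1')\in V.
\]
Thus the pairs $(b_{u_\alpha},b_{v_\alpha})$ satisfy the definition of ATP on $2^{<n}$, with the same $\psi$ and $\varepsilon$ for all $n$. By compactness, $T$ has ATP.
\end{proof}

\end{document}
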